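\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Deficiencies and the choice of the origin]
{Deficiencies of entire functions and the choice of the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Nevanlinna deficiencies of an entire function of finite order can depend on the choice of the origin. This was known to be impossible for orders below $3/2$ and possible for orders above $5$. We show that it happens for every order greater than $3/2$. More precisely, an example of lower order $\lambda$ and order $\rho$ exists if and only if $\lambda>1/2$ and $\rho>\lambda+1$. For each such pair we find the largest possible change of the deficiency up to an absolute factor.
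\end{abstract}

\maketitle

\section{Introduction}

For a nonconstant entire function $f$ and a complex number $a$, put
\begin{align*}
T(r,f)&=\frac1{2\pi}\int_0^{2\pi}\log^+|f(re^{i\theta})|\,d\theta,\\
m(r,a,f)&=\frac1{2\pi}\int_0^{2\pi}\log^+\frac1{|f(re^{i\theta})-a|}\,d\theta .
\end{align*}
The order $\rho$ and the lower order $\lambda$ of $f$ are the upper and the lower limits of $\log T(r,f)/\log r$ as $r\to\infty$. The Nevanlinna deficiency of the value $a$ is
$$
\delta(a,f)=\liminf_{r\to\infty}\frac{m(r,a,f)}{T(r,f)}.
$$
This definition uses circles centered at $0$. Moving their center to a point $h$ amounts to replacing $f$ by $f_h(z)=f(z+h)$, which has the same order and lower order.

In 1947 Dugu\'e \cite{D} discovered that the deficiencies of a meromorphic function may change under such a shift. In the same year Valiron \cite{V} proved that $f$ and all $f_h$ have the same deficiencies whenever
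\begin{equation}
\lim_{r\to\infty}\frac{T(r+1,f)}{T(r,f)}=1,
\label{val}
\end{equation}
and in particular whenever $\rho-\lambda<1$. An entire function with a finite deficient value has $\lambda>1/2$. Hence the origin plays no role for entire functions of order at most $3/2$. In the opposite direction, Hayman \cite{H2} found in 1953 an entire function of infinite order with a deficiency depending on the origin. Miles \cite{M} gave in 1983 an example of very large finite order, and in 1987 Gol'dberg, Eremenko, and Sodin \cite{GES} obtained examples of every order greater than $5$. The question of when $f$ and $f_h$ have the same deficiencies is Problem~1.23 in Hayman's collection \cite{HL}. Both \cite{HL} and the survey \cite{EL} record the bounds $3/2$ and $5$, and we know of no result for the orders in between.

Here we close this gap. For every $\rho>3/2$ we construct (Theorem~\ref{th1}~(a)) an entire function $f$ of order $\rho$ such that the value $0$ is deficient for $f$ but for none of the functions $f_h$, $h\ne0$.

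The lower order can be prescribed as well, subject to $\lambda>1/2$ and $\rho>\lambda+1$ (Theorem~\ref{th2}~(a)). Valiron's theorem does not cover the remaining case $\rho=\lambda+1$. We prove (Theorem~\ref{th2}~(b)) that a deficiency which depends on the origin is at most an absolute constant times $\rho-\lambda-1$, so that this case cannot occur. Together the two results show that the largest change of a deficiency for functions of order $3/2+\varepsilon$ is asymptotic to $\pi^2\varepsilon^2/2$ as $\varepsilon\to0+$. We do not know its exact value for a fixed order greater than $3/2$.

Our construction follows the method used by Belov, Borichev, and Kuznetsov \cite{BBK} to produce irregular complete and minimal Gabor systems. They let the angular profile of a subharmonic function rotate so slowly that a small radial term preserves subharmonicity. In a second example they concentrate the Riesz mass on a sparse sequence of circles. In both cases Yulmukhametov's theorem \cite{Y} then gives an entire function. We let the exponent of growth drift together with the profile. In this way the function returns to growth of order $\lambda$ after each burst of mass, and keeps a deficient value on the way. The new ingredient is the shape of the burst. Its mass lies mostly along two curves which touch a circle to high order at opposite points, and only one of the two curves carries discs where the function is very negative. A shifted circle can meet the other curve and miss all these discs.

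Some of the tools are older. Subharmonic models are a standard source of examples in value distribution theory, and slowly varying profiles belong to Azarin's theory of limit sets \cite{A}. Making a function small on every circle by means of scattered clusters of zeros goes back to Hayman \cite{H1}. Moving the mass of a disc to its center is a familiar device in interpolation problems, see \cite{BO}.

\subsection{Circular means}
We write $B(z,r)$ for the open disc with center $z$ and radius $r$, $m_2$ for area, and $x^\pm=\max(\pm x,0)$. For a function $u$ in the plane, put $u_h(z)=u(z+h)$ and
$$
\av{u}_r=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta .
$$
Let $u$ be nonconstant and subharmonic in $\mathbb C$. Then $\av{u}_r$ and $\av{u^+}_r$ are nondecreasing convex functions of $\log r$, and $\av{u^+}_r\to\infty$. In particular, $\av{u^-}_r\le\av{u^+}_r+O(1)$ as $r\to\infty$. If $u(0)=0$, then $\av{u^-}_r\le\av{u^+}_r$ for all $r$. The order and the lower order of $u$ are defined with $\av{u^+}_r$ in place of $T(r,f)$. For $u=\log|f-a|$ we have
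$$
\av{u^-}_r=m(r,a,f),\qquad \av{u^+}_r=T(r,f)+O(1).
$$

\section{Main results}

All orders below are finite. Let $J(\rho)$ be the supremum of $|\delta(a,f)-\delta(a,f_h)|$ over all $a,h\in\mathbb C$ and all nonconstant entire functions $f$ of order $\rho$.

\begin{theorem}
\begin{itemize}
\item[(a)] For every $\rho>3/2$ there is an entire function $f$ of order $\rho$ such that $\delta(0,f)>0$ and $\delta(0,f_h)=0$ for all $h\ne0$.
\item[(b)] We have $J(\rho)=0$ for $\rho\le3/2$, and
$$
J\Bigl(\frac32+\varepsilon\Bigr)=\frac{\pi^2}2\,\varepsilon^2+O(\varepsilon^3),\qquad \varepsilon\to0+.
$$
\end{itemize}
\label{th1}
\end{theorem}

As explained above, the vanishing of $J$ for $\rho\le 3/2$ is classical. Theorem~\ref{th1} follows from a statement which takes the lower order into account. Put
$$
\kappa(\lambda)=\begin{cases}
0,& 0\le\lambda\le1/2,\\
1-\sin\pi\lambda,&1/2<\lambda<1,\\
1,&\lambda\ge1.
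\end{cases}
$$

\begin{theorem}
There are absolute constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(a)] Let $\lambda>1/2$, $\rho>\lambda+1$, and
\begin{equation}
0<\gamma<\min\{\kappa(\lambda),\,c,\,c(\rho-\lambda-1)\}.
\label{gam}
\end{equation}
Then there is an entire function $f$ of order $\rho$ and lower order $\lambda$ such that $\delta(0,f)\ge\gamma$ and $\delta(0,f_h)=0$ for all $h\neq0$.
\item[(b)] Conversely, let $f$ be an entire function of order $\rho$ and lower order $\lambda$, and suppose that $\delta(a,f_h)$ depends on $h$ for some $a\in\mathbb C$. Then $\lambda>1/2$, $\rho>\lambda+1$, and
$$
\delta(a,f_h)\le\min\{\kappa(\lambda),\,C(\rho-\lambda-1)\},\qquad h\in\mathbb C.
$$
\end{itemize}
\label{th2}
\end{theorem}

Thus, for $\lambda>1/2$ and $\rho>\lambda+1$, the supremum of the possible changes of a deficiency is comparable to
$$
\min\bigl\{1,\,(\lambda-\tfrac12)^2,\,\rho-\lambda-1\bigr\}.
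$$
It is exactly $\kappa(\lambda)$ when $\kappa(\lambda)\le c\min\{1,\rho-\lambda-1\}$.

Most of the work goes into the following subharmonic version.

\begin{theorem}
There are absolute constants $c,c'>0$ with the following properties.
\begin{itemize}
\item[(a)] Let $\lambda>1/2$, $\rho>\lambda+1$, and let $\gamma$ satisfy \eqref{gam}. Then there is a subharmonic function $u$ of order $\rho$ and lower order $\lambda$ such that $\av{u^-}_r\ge\gamma\av{u^+}_r$ for all large $r$, and
$$
\liminf_{r\to\infty}\frac{\av{u_h^-}_r}{\av{u_h^+}_r}=0,\qquad h\ne0 .
$$
\item[(b)] Let $u$ be a nonconstant subharmonic function of order $\rho$ and lower order $\lambda$, and let $0<\gamma\le1$. If $\av{u^-}_r\ge\gamma\av{u^+}_r$ for all large $r$ and
$$
\limsup_{r\to\infty}\frac{\av{u^+}_{r+1}}{\av{u^+}_r}>1,
$$
then $\rho\ge\lambda+1+c'\gamma$.
\end{itemize}
\label{th3}
\end{theorem}

\section{Proofs}

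\begin{proof}[Proof of Theorem \ref{th3}] Part (a). For $0<\gamma<1$ put
$$
D(r,u)=\av{u^--\gamma u^+}_r .
$$
The function $x\mapsto x^--\gamma x^+$ vanishes at $0$ and has Lipschitz constant $1$. Therefore
\begin{align}
D(r,u+v)&\ge D(r,v)-\av{|u|}_r,\label{D1}\\
D(r,u+v)&\ge D(r,u)+D(r,v)-2\av{\min(|u|,|v|)}_r.\label{D2}
\end{align}

We need two auxiliary functions, both vanishing in the unit disc. The first one has a slowly changing profile.

\begin{lemma}
There is an absolute constant $c_0\in(0,1/2]$ such that for $\lambda>1/2$ and $0<\gamma<\min\{c_0,\kappa(\lambda)\}$ one can find a continuous subharmonic function $V$ in $\mathbb C$ with the following properties:
\begin{itemize}
\item[(i)] $V(z)=0$ for $|z|\le1$, and if $|z|<2$ and $V(z)\ne0$, then $|z-1|\le3(|z|-1)$;
\item[(ii)] $|V(z)|=O(|z|^\lambda)$ as $z\to\infty$;
\item[(iii)] $\inf_{r\ge r'}r^{-\lambda}D(r,V)>0$ for every $r'>1$.
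\end{itemize}
\label{le1}
\end{lemma}

\begin{proof}
For $\beta>1/2$ define a $2\pi$-periodic function $\psi_\beta$ by setting, for $|\theta|\le\pi$,
$$
\psi_\beta(\theta)=\begin{cases}
\cos\bigl(\beta(\pi-|\theta|)\bigr),&1/2<\beta\le1,\\
-\cos\bigl(\min\{\beta|\theta|,3\pi/2\}\bigr),&\beta\ge1 .
\end{cases}
$$
It is continuous in $(\beta,\theta)$. Away from its corners it solves $\psi''+\beta^2\psi=0$. The corners are at $0$ for $\beta<1$, at $\pi$ for $1<\beta\le3/2$, and at $\pm3\pi/(2\beta)$ for $\beta>3/2$. At each of them the derivative jumps upwards. Hence $\psi_\beta''+\beta^2\psi_\beta\ge0$ in the sense of distributions. Integration over a period gives
\begin{equation}
\frac{\int\psi_\beta^-\,d\theta}{\int\psi_\beta^+\,d\theta}=\begin{cases}
1-\sin\pi\beta,&1/2<\beta\le1,\\
(1+|\sin\pi\beta|)^{-1},&1\le\beta\le3/2,\\
1/2,&\beta\ge3/2.
\end{cases}
\label{ratio}
\end{equation}

The function
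$$
V_0(z)=|z-1|^4\psi_4(\arg(z-1))
$$
is subharmonic and vanishes outside the angle $|\arg(z-1)|\le3\pi/8$. Let $|z|=r=1+s$ with $s>0$. If $z$ lies in this angle, then $s\le|z-1|\le s/\cos(3\pi/8)\le3s$, and so $|\arg z|\le3\pi s/(2r)$. The smaller angle $|\arg(z-1)|\le\pi/12$ cuts from the circle an arc of angular length at least $2(s/r)\sin(\pi/12)$, on which $V_0\le-s^4/2$. Thus, up to positive absolute factors, $\av{V_0^+}_r$ is at most $s^5/r$ and $\av{V_0^-}_r$ is at least $s^5/r$. Choose $c_0\in(0,1/2]$ so that
\begin{equation}
D(r,V_0)>0,\qquad r>1,\quad 0<\gamma<c_0 .
\label{cone}
\end{equation}

We now move the exponent from $4$ to $\lambda$. Let $\Lambda$ be the closed interval with endpoints $4$ and $\lambda$. By \eqref{ratio} and our assumption on $\gamma$, there is $\varepsilon>0$ such that
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}(\psi_\beta^--\gamma\psi_\beta^+)\,d\theta\ge4\varepsilon,\qquad\beta\in\Lambda .
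\label{room}
\end{equation}
There is a smooth function $\Psi(\beta,\theta)$, $2\pi$-periodic in $\theta$, with
$$
\psi_\beta+\varepsilon\le\Psi(\beta,\cdot)\le\psi_\beta+3\varepsilon,\qquad
\Psi_{\theta\theta}+\beta^2\Psi>0,\qquad \beta\in\Lambda .
$$
Indeed, mollifying $\psi_\beta+2\varepsilon$ in $\theta$, we get a function $k$ such that $k$ and $k_{\theta\theta}$ are continuous in $(\beta,\theta)$ and $k_{\theta\theta}+\beta^2k\ge2\varepsilon\beta^2$. A further mollification in $\beta$ changes $k$ and $k_{\theta\theta}$ arbitrarily little for $\beta\in\Lambda$.

Fix a smooth function $\chi:\mathbb R\to\Lambda$ equal to $4$ on $(-\infty,1]$ and to $\lambda$ on $[2,\infty)$. For $N>1$ put
$$
\beta(t)=\chi(t/N),\qquad \Phi(t)=\int_0^t\beta(x)\,dx,\qquad
U(e^{t+i\theta})=e^{\Phi(t)}\Psi(\beta(t),\theta).
$$
Since $\beta'$ and $\beta''$ are $O(1/N)$, we have, uniformly in $t$ and $\theta$,
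$$
(\partial_t^2+\partial_\theta^2)U=e^{\Phi}\bigl(\Psi_{\theta\theta}+\beta^2\Psi+O(1/N)\bigr).
$$
So $U$ is subharmonic in $\mathbb C\setminus\{0\}$ for all large $N$. For $r\le e^N$ we have $U(re^{i\theta})=r^4\Psi(4,\theta)$, which does not depend on $N$.

Since $V_0(re^{i\theta})=r^4\psi_4(\theta)+O(r^3)$, there is $r_1\ge2$ such that
$$
|V_0(re^{i\theta})-r^4\psi_4(\theta)|\le\varepsilon r^4/2,\qquad r\ge r_1 .
$$
Put $K=4\varepsilon r_1^4$ and $r_2=2r_1$, so that $K<\varepsilon r_2^4/2$, and fix a large $N>\log r_2$. Then $U-K<V_0$ for $|z|=r_1$, and $U-K>V_0$ for $|z|=r_2$. Hence the function
$$
V=\begin{cases}
V_0,&|z|\le r_1,\\
\max(V_0,U-K),&r_1\le|z|\le r_2,\\
U-K,&|z|\ge r_2,
\end{cases}
$$
is continuous and subharmonic. It satisfies (i), and
$$
\bigl|V(e^{t+i\theta})-e^{\Phi(t)}\psi_{\beta(t)}(\theta)\bigr|\le3\varepsilon e^{\Phi(t)},\qquad t\ge\log r_1 .
$$
By \eqref{D1} and \eqref{room}, $D(e^t,V)\ge\varepsilon e^{\Phi(t)}$ for these $t$. The function $\Phi(t)-\lambda t$ is constant for large $t$. This gives (ii) and, together with \eqref{cone} and the continuity of $D(r,V)$, also (iii).
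\end{proof}

The second function describes the beginning of a burst. For $p\ge2$ put $\sigma(\theta)=|\sin\theta|^p$. Let $G(z)=0$ for $|z|\le1$, and
$$
G(e^{t+i\theta})=\frac{\bigl((t-\sigma(\theta))^+\bigr)^2}{t}+p^2t^2,\qquad t>0 .
$$
For $t>0$ this function has a locally Lipschitz gradient. Its Laplacian in the variables $(t,\theta)$ equals $2p^2$ where $t<\sigma$. Since $\sigma''\le p^2$, in the region $t>\sigma$ we have
\begin{equation}
\Delta G=\frac{2\sigma^2}{t^3}+\frac{2(\sigma')^2}t-2\Bigl(1-\frac\sigma t\Bigr)\sigma''+2p^2\ge\frac{2\sigma^2}{t^3}.
\label{lap}
\end{equation}
As $G$ is continuous and nonnegative and vanishes in the closed unit disc, it is subharmonic in $\mathbb C$. Note also that
\begin{equation}
\frac1{2\pi}\bigl|\{\theta\in[0,2\pi]:\sigma(\theta)<t\}\bigr|\le t^{1/p}.
\label{meas}
\end{equation}

\begin{lemma}
There is an absolute constant $c_1\in(0,1)$ such that for $p\ge2$ and $0<\gamma\le c_1/p$ one can find $t_0>0$ and a subharmonic function $g\le G$ in $\mathbb C$ with the following properties:
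\begin{itemize}
\item[(i)] $g=G$ outside the set
$$
S=\{e^{t+i\theta}:0<\theta<\pi/8,\ \sigma(\theta)<t<\log2\};
$$
\item[(ii)] $D(e^t,g)\ge\gamma t^{1+1/p}$ for $0<t\le t_0$.
\end{itemize}
\label{le2}
\end{lemma}

\begin{proof}
We work in the variable $w=t+i\theta$. Choose $\theta_1\in(0,\pi/16)$ so small that $3\sigma(\theta_1)\le p^{-2}$ and $0\le\sigma'\le1/10$ on $[0,2\theta_1]$. For $j\ge1$ define
$$
\sigma_j=\sigma(\theta_j),\quad\theta_{j+1}=\theta_j-\sigma_j,\quad
w_j=2\sigma_j+i\theta_j,\quad B_j=B(w_j,\sigma_j/2).
$$
Since $0<\sigma(\theta)<\theta$ on $(0,\theta_1]$, the numbers $\theta_j$ decrease to $0$. Moreover, $0.9\,\sigma_j\le\sigma_{j+1}\le\sigma_j$. The discs $B_j$ are disjoint because their projections to the $\theta$-axis are disjoint. On $B_j$ we have $1.5\,\sigma_j<t<2.5\,\sigma_j$ and $|\sigma(\theta)-\sigma_j|\le\sigma_j/20$. Hence $\exp(B_j)\subset S$ and, by \eqref{lap},
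\begin{equation}
\Delta G\ge\frac1{10\sigma_j},\qquad G\le2t\le5\sigma_j\qquad\text{on }B_j .
\label{onB}
\end{equation}

Let $\omega(\zeta)=\log|\zeta|+(1-|\zeta|^2)/2$ for $|\zeta|<1$, and $\omega(\zeta)=0$ otherwise. Then $\omega\le0$, and $\Delta\omega$ is the mass $2\pi$ at the origin minus twice the area measure on the unit disc. Put $g(0)=0$ and, for $-\pi<\Im w\le\pi$,
$$
g(e^w)=G(e^w)+\sum_{j\ge1}\frac{\sigma_j}{80}\,\omega\Bigl(\frac{2(w-w_j)}{\sigma_j}\Bigr).
$$
The Laplacian of the $j$-th term is at least $-1/(10\sigma_j)$ on $B_j$ and vanishes elsewhere. By \eqref{onB}, $g$ is a decreasing limit of subharmonic functions. So it is subharmonic, $g\le G$, and (i) holds.

Put $b=e^{-500}$. By \eqref{onB},
\begin{equation}
g(e^w)\le5\sigma_j+\frac{\sigma_j}{80}\Bigl(\log(4b)+\frac12\Bigr)\le-\sigma_j,\qquad|w-w_j|\le2b\sigma_j .
\label{well}
\end{equation}
From now on $t>0$ is sufficiently small, depending on $p$. The interval
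$$
I=\{\theta\in(0,\pi/2):t\le2\sigma(\theta)\le(1+b/2)t\}
$$
lies in $(0,\theta_1)$, and
$$
|I|\ge(t/2)^{1/p}\bigl((1+b/2)^{1/p}-1\bigr)\ge\frac b{8p}\,t^{1/p}.
$$
It is covered by the intervals $(\theta_{j+1},\theta_j]$, of lengths $\sigma_j$. Among those which meet $I$, at most one has $\theta_j\notin I$, and its length is at most $\frac{10}9\sigma_{j+1}\le t$. Consequently,
$$
\sum_{\theta_j\in I}\sigma_j\ge|I|-t\ge|I|/2 .
$$
If $\theta_j\in I$, then $|t-2\sigma_j|\le b\sigma_j$, and \eqref{well} shows that $g(e^{t+i\theta})\le-t/2$ for $|\theta-\theta_j|\le b\sigma_j$. Therefore
$$
\av{g^-}_{e^t}\ge\frac{bt}{2\pi}\sum_{\theta_j\in I}\sigma_j\ge\frac{b^2}{32\pi p}\,t^{1+1/p}.
$$
By \eqref{meas}, we also have $\av{g^+}_{e^t}\le t^{1+1/p}+p^2t^2\le2t^{1+1/p}$. This proves (ii) with $c_1=b^2/(96\pi)$.
\end{proof}

Now put $c=\min\{c_0,c_1/2\}$ and $p=2/\min\{1,\rho-\lambda-1\}$. By \eqref{gam}, both lemmas apply, and
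\begin{equation}
\rho-1-1/p>\lambda .
\label{exp}
\end{equation}
In the rest of part (a), constants may depend on $\lambda$, $\rho$, and $\gamma$.

We first join the two functions into one. Let $r_0=e^{t_0/2}$ and
$$
v(z)=g(z)+MV\Bigl(\frac z{ir_0}\Bigr),
$$
with $M>0$ to be chosen. Then $v=g$ for $|z|\le r_0$. Suppose that $r_0\le r\le(1+\eta)r_0$ with a small $\eta>0$. On the circle $|z|=r$ the second term vanishes outside an arc of length $O(\eta)$ near $ir_0$, and $g=G$ is bounded there. By \eqref{D2} and the two lemmas,
$$
D(r,v)\ge\gamma(t_0/2)^{1+1/p}-O(\eta)
$$
uniformly in $M$. Fix $\eta$ for which the right-hand side is positive. Next,
$$
\av{|g|}_r\le2\av{g^+}_r\le2\av{G}_r=O(1+\log^2r),\qquad r\ge1 .
$$
By \eqref{D1} and Lemma~\ref{le1}~(iii), we can fix $M$ so large that $D(r,v)\ge r^\lambda$ for $r\ge(1+\eta)r_0$. Using Lemma~\ref{le2}~(ii) for $r\le r_0$, we conclude that
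\begin{equation}
d(r'):=\inf_{r\ge r'}r^{-\lambda}D(r,v)>0,\qquad r'>1 .
\label{v1}
\end{equation}
Also, there is a constant $L$ such that
\begin{equation}
\av{|v|}_r\le Lr^\lambda\quad(r>0),\qquad |v(z)|\le L|z|^\lambda\quad(|z|\ge2).
\label{v2}
\end{equation}

We place rotated copies of $v$ at rapidly increasing scales. Let $R_1=10$, $R_{k+1}=\exp R_k$, $A_k=R_k^{\rho-\lambda}$, and
$$
v_k(z)=R_k^\rho\,v\Bigl(\frac{i^kz}{R_k}\Bigr),\qquad W_k=\sum_{j\le k}v_j,\qquad u=\sum_{j\ge1}v_j .
$$
We have $u=W_k$ for $|z|\le R_{k+1}$, so $u$ is subharmonic and $u(0)=0$. Since $\sum_{j<k}A_j=o(A_k)$, it follows from \eqref{D1}, \eqref{v1}, and \eqref{v2} that for large $k$,
\begin{equation}
|W_k(z)|\le2LA_kr^\lambda,\quad D(r,W_k)\ge\frac{d(2)}2A_kr^\lambda,\qquad|z|=r\ge2R_k .
\label{old}
\end{equation}

Let $k$ be large and $r=R_ke^t\in[R_k,R_{k+1}]$. On the circle $|z|=r$ we have $u=W_{k-1}+v_k$. If $t\le t_0/2$, then, by \eqref{meas} and Lemma~\ref{le2}~(i), $v_k=p^2t^2R_k^\rho$ on this circle outside a set of normalized length at most $t^{1/p}$. Hence \eqref{D2}, \eqref{old}, and Lemma~\ref{le2}~(ii) give
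$$
D(r,u)\ge\Bigl(\frac{d(2)}2-4Lt^{1/p}\Bigr)A_{k-1}r^\lambda+\bigl(\gamma t^{1+1/p}-2p^2t^2\bigr)R_k^\rho .
$$
So there is $t_1\in(0,\log2)$, independent of $k$, such that $D(r,u)\ge d(2)A_{k-1}r^\lambda/4$ for $0\le t\le t_1$. For $t\ge t_1$ we use \eqref{D1} instead and obtain
\begin{equation}
D(r,u)\ge\bigl(d(e^{t_1})A_k-2LA_{k-1}\bigr)r^\lambda\ge\frac{d(e^{t_1})}2A_kr^\lambda .
\label{new}
\end{equation}
Thus $D(r,u)\ge r^\lambda$ for all large $r$. In particular, $\av{u^-}_r\ge\gamma\av{u^+}_r$.

These estimates also determine the growth of $u$. By \eqref{v2}, for large $k$,
$$
r^\lambda\le D(r,u)\le\av{u^+}_r\le2LA_kr^\lambda\le2Lr^\rho,\qquad R_k\le r\le R_{k+1}.
$$
Taking $r=2R_k$ in \eqref{new}, we see that the order is $\rho$. Taking $r=R_{k+1}$ and noting that $A_k=(\log R_{k+1})^{\rho-\lambda}$, we see that the lower order is $\lambda$.

Finally, fix $h\ne0$. Let $k\to\infty$ along a residue class modulo $4$ for which $\zeta=i^kh/R_k$ satisfies $|\arg(-\zeta)|\le\pi/4$. The map $z\mapsto i^kz/R_k$ takes the circle $|z-h|=R_k$ to the circle $\Gamma=\{|z-\zeta|=1\}$, which lies in $B(0,r_0)$ for large $k$. If $z\in S$, then $\Re(-z\bar\zeta)>0$, and so $|z-\zeta|>|z|>1$. Hence $\Gamma$ does not meet $S$, and $v=G\ge0$ on $\Gamma$.

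Consider the points $e^{t+i\theta}=\zeta+e^{i\varphi}$ of $\Gamma$ with $|\varphi-\pi|\le|\zeta|^{1/p}/4$. Since $e^t\ge1+\Re(\zeta e^{-i\varphi})$ and $|\theta-\varphi|\le2|\zeta|$, for large $k$ they satisfy
$$
t\ge|\zeta|/2,\qquad|\theta-\pi|\le|\zeta|^{1/p}/2,\qquad\sigma(\theta)\le|\zeta|/4\le t/2 .
$$
At these points $G\ge t/4\ge|\zeta|/8$. Thus the mean of $v$ over $\Gamma$ is at least $|\zeta|^{1+1/p}/(32\pi)$. On the circle $|z-h|=R_k$ we have $u=W_{k-1}+v_k$, where $v_k\ge0$ and, by \eqref{old}, $|W_{k-1}|\le R_k^{\lambda+o(1)}$. Therefore
$$
\av{u_h^-}_{R_k}\le R_k^{\lambda+o(1)},\qquad
\av{u_h^+}_{R_k}\ge\frac{|h|^{1+1/p}}{32\pi}R_k^{\rho-1-1/p}-R_k^{\lambda+o(1)} .
$$
By \eqref{exp}, the ratio of these two means tends to $0$. Part (a) is proved.

\medskip
Part (b). After a jump, convexity alone makes $\av{u^+}_r$ grow linearly in $\log r$, which gives Valiron's bound $\rho\ge\lambda+1$. We show that the negative part of $u$ forces the slope to increase at every scale. This rests on a local inequality. Put
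$$
Q=\{1<\Re w<2,\ 0<\Im w<1\},\qquad B^\pm=B(0,16)\cap\{\pm\Re w>0\}.
$$
In the next lemma and its proof, $C$ denotes various absolute constants.

\begin{lemma}
Let $u\not\equiv-\infty$ be subharmonic in $\mathbb C$, and let $\nu=\Delta(u^+)$. Then
$$
\int_Qu^-\,dm_2\le CX,\qquad\text{where}\quad X=\int_{B^-}|u|\,dm_2+\int_{B^+}\Re w\,d\nu(w).
$$
\label{le3}
\end{lemma}

\begin{proof}
In $B^+$ we have the Riesz decomposition $u^+=H-P$, where $H\ge0$ is harmonic and $P$ is the Green potential of $\nu/(2\pi)$. The Green function of $B^+$ does not exceed that of the right half-plane,
$$
\frac12\log\Bigl(1+\frac{4\,\Re z\,\Re w}{|z-w|^2}\Bigr).
$$
For $z\in Q$ this is at most $16\,\Re w$ if $\Re w\le1/2$, and its norm in $L^2(Q)$ is bounded uniformly in $w\in B^+$. So this norm is always at most $C\,\Re w$, and Minkowski's inequality gives
\begin{equation}
\|P\|_{L^2(Q)}\le CX .
\label{pot}
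\end{equation}

Let $F$ map the unit disc conformally onto $B^+$, with $F(0)=1$. By the reflection principle, $F'$ is bounded on the preimage of $B^+\cap B(0,8)$. Therefore
$$
\int_{B^+\cap B(0,8)}H\,dm_2\le C\int_{B(0,1)}H\circ F\,dm_2=C\pi H(1).
$$
It follows that $\int_{B(0,8)}u^+\,dm_2\le C(H(1)+X)$, and hence
$$
M:=\sup_{B(0,7)}u^+\le C(H(1)+X).
$$

Every nonnegative superharmonic function $s$ in $B(0,7)$ satisfies the weak Harnack inequality $\|s\|_{L^2(B(0,3))}\le C\inf_{B(0,3)}s$. Indeed, by the Riesz decomposition it suffices to check this for positive harmonic functions and for Green functions. Harnack's inequality handles all of them except the Green functions with pole in $B(0,5)$. These are uniformly bounded in $L^2$ and bounded away from $0$ on $B(0,3)$. We take $s=M-u$. Its infimum over $B(-1,1)\subset B^-$ is at most $M+X$, and $Q\subset B(0,3)$. Thus
\begin{equation}
\|u\|_{L^2(Q)}\le C(H(1)+X).
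\label{L2}
\end{equation}

If $H(1)\le X$, the lemma follows from \eqref{L2}. Let $H(1)>X$. On the set $Z=Q\cap\{u<0\}$ we have $P=H\ge H(1)/C$ by Harnack's inequality. By \eqref{pot}, $m_2(Z)^{1/2}\le CX/H(1)$, and so
$$
\int_Qu^-\,dm_2\le m_2(Z)^{1/2}\|u\|_{L^2(Q)}\le CX ,
$$
as required.
\end{proof}

Let $u$ be as in part (b). The function $\tau(t)=\av{u^+}_{e^t}$ is convex and nondecreasing. Derivatives below are taken from the right. Since $\log(r+1)\le\log r+1/r$, there are $\eta>0$ and arbitrarily large $r=e^x$ with $\tau(x+1/r)\ge(1+\eta)\tau(x)$. For such $r$ put
$$
q(s)=\frac{\tau(x+s)-\tau(x)}s,\qquad s>0 .
$$
The function $q$ is nondecreasing and locally Lipschitz, and
\begin{equation}
q(1/r)\ge\eta r\,\tau(x).
\label{jump}
\end{equation}
Integration by parts gives
\begin{equation}
\int_{(0,s]}y\,d\tau'(x+y)=s\tau'(x+s)-\tau(x+s)+\tau(x)=s^2q'(s).
\label{parts}
\end{equation}

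For $0<s\le1$, apply Lemma~\ref{le3} to the functions $w\mapsto u(e^{x+i\theta+sw})$ and average over $\theta\in[0,2\pi]$. If $x$ is large, the average of the left-hand side is at least $\gamma\tau(x+s)\ge\gamma sq(s)$. Since $\av{|u|}_{e^t}\le3\tau(t)$ for large $t$, the average of the integral over $B^-$ is at most $3m_2(B^-)\tau(x)$. The average of the measures $\nu$ is the Laplacian of the function $w\mapsto\tau(x+s\,\Re w)$. So the average of the integral over $B^+$ is at most $32\int_{(0,16s]}y\,d\tau'(x+y)$. By \eqref{parts}, we obtain
$$
\gamma sq(s)\le C_1\bigl(\tau(x)+s^2q'(16s)\bigr),\qquad0<s\le1,
$$
with an absolute constant $C_1$.

Put $K=\max\{1,2C_1/(\gamma\eta)\}$. For $s\ge K/r$, \eqref{jump} gives $C_1\tau(x)\le\gamma sq(s)/2$. Hence
$$
q'(16s)\ge\frac{\gamma\,q(s)}{2C_1s},\qquad K/r\le s\le1 .
$$
Integrating from $s$ to $2s$ and using the monotonicity of $q$, we get
$$
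q(32s)\ge\Bigl(1+\frac{8\log2}{C_1}\,\gamma\Bigr)q(s)\ge32^{c'\gamma}q(s),\qquad K/r\le s\le1/2,
$$
with an absolute constant $c'>0$. We iterate this inequality, starting from $s=K/r$, until the argument falls in $(1/32,1]$. Together with \eqref{jump}, this yields
$$
\tau(x+1)\ge q(1)\ge\Bigl(\frac r{32K}\Bigr)^{c'\gamma}\eta r\,\tau(x).
$$
Here $K$ and $\eta$ do not depend on $r$, while $\tau(x)\ge r^{\lambda-o(1)}$ and $\tau(x+1)\le r^{\rho+o(1)}$. Letting $r\to\infty$, we obtain $\rho\ge\lambda+1+c'\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}] Part (a). We pass to an entire function by means of the following result.

\begin{theorem}[Yulmukhametov \cite{Y}]
Let $u$ be a subharmonic function in $\mathbb C$ of finite order $\rho$, and let $\alpha>\rho$. Then there are an entire function $f$ and discs $B(z_j,s_j)$ with
$$
\sum_js_j<\infty,\qquad\sum_{|z_j|>R}s_j=O(R^{\rho-\alpha}),\quad R\to\infty,
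$$
such that $\log|f(z)|=u(z)+O(\log|z|)$ as $z\to\infty$ outside these discs.
\end{theorem}

Apply it to the function $u$ from Theorem~\ref{th3}~(a), with $\alpha=3\rho+2$. We claim that for every fixed $h\in\mathbb C$,
\begin{equation}
\bigl\langle\,\bigl|\log|f_h|-u_h\bigr|\,\bigr\rangle_r=O(\log r),\qquad r\to\infty,
\label{appr}
\end{equation}
with no exceptional radii. For large $r$, some circle $|z|=r'$ with $r<r'<2r$ misses all the discs. By the maximum principle, $f$ has order at most $\rho$. Let $w$ be either of the functions $u_h$ and $\log|f_h|$, and write the Poisson--Jensen formula for $w$ in $B(0,2r)$. On $|z|=r$ the Poisson integral is bounded in modulus by $3\av{|w|}_{2r}=O(r^{\rho+1})$. The Riesz mass of $B(0,2r)$ is also $O(r^{\rho+1})$, and the Green functions of this disc have uniformly bounded quadratic means on $|z|=r$. Hence $\av{w^2}_r^{1/2}=O(r^{\rho+1})$. The discs cover a part of the circle $|z-h|=r$ of normalized length $O(r^{-2\rho-2})$. By the Cauchy--Schwarz inequality, this part contributes $O(1)$ to \eqref{appr}, and the claim follows.

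Thus, for every $h\in\mathbb C$,
$$
T(r,f_h)=\av{u_h^+}_r+O(\log r),\qquad m(r,0,f_h)=\av{u_h^-}_r+O(\log r).
$$
So $f$ has order $\rho$ and lower order $\lambda$, and the error terms are $o(T(r,f_h))$. Theorem~\ref{th3}~(a) now gives $\delta(0,f)\ge\gamma$ and $\delta(0,f_h)=0$ for $h\ne0$.

Part (b). We use the classical fact that a nonconstant entire function $F$ of lower order $\lambda$ satisfies $\delta(a,F)\le\kappa(\lambda)$ for all $a\in\mathbb C$; see \cite[Chapter~5]{GO} and \cite{E}. It gives $\delta(a,f_h)\le\kappa(\lambda)$ for all $h$. Since $\delta(a,f_h)$ depends on $h$, it is positive for some $h$, and so $\lambda>1/2$.

Take any $h$ with $\delta(a,f_h)>0$. The shifts of $f_h$ do not all have the same deficiencies, so by Valiron's theorem \eqref{val} fails for $f_h$. Hence Theorem~\ref{th3}~(b) applies to $u=\log|f_h-a|$ with every positive $\gamma<\delta(a,f_h)$. We obtain
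$$
\rho-\lambda-1\ge c'\delta(a,f_h)>0,
$$
which proves the remaining assertions with $C=1/c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}] Part (a) follows from Theorem~\ref{th2}~(a) with any $\lambda\in(1/2,\rho-1)$.

Part (b). By Theorem~\ref{th2}~(b), a deficiency can depend on the origin only if $1/2<\lambda<\rho-1$. So $J(\rho)=0$ for $\rho\le3/2$. For $\rho=3/2+\varepsilon$ with $0<\varepsilon<1/2$, the same theorem gives
$$
J(\rho)\le\kappa(\tfrac12+\varepsilon)=1-\cos\pi\varepsilon\le\frac{\pi^2}2\varepsilon^2 .
$$
For the opposite estimate take $\lambda=1/2+\varepsilon-5\varepsilon^2/c$. If $\varepsilon$ is small, then $\lambda>1/2$ and
$$
\kappa(\lambda)\le5\varepsilon^2=c(\rho-\lambda-1)\le c .
$$
Hence Theorem~\ref{th2}~(a) applies with every positive $\gamma<\kappa(\lambda)$, and
$$
J(\rho)\ge\kappa(\lambda)=1-\cos\bigl(\pi(\varepsilon-5\varepsilon^2/c)\bigr)=\frac{\pi^2}2\varepsilon^2+O(\varepsilon^3).
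$$
The two estimates prove the theorem.
\end{proof}

\end{document}
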